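\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\lieg}{\fr{g}}
\newcommand{\liek}{\fr{k}}
\newcommand{\lieh}{\fr{h}}
\newcommand{\liel}{\fr{l}}
\newcommand{\lies}{\fr{s}}
\newcommand{\liet}{\fr{t}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
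\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the equivariant cohomology of $\Gamma$-symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every Abelian group $\Gamma$, which compact $\Gamma$-symmetric spaces have an equivariantly formal isotropy action. It had been conjectured that all of them do. There are exceptions, and they are accounted for by seven tori in $E_6$, $E_7$, and $E_8$. The conjecture holds for a given $\Gamma$ precisely when $\Gamma$ has no quotient $\ZZ_2^3$ or $\ZZ_3^3$, so in particular for any two commuting automorphisms. We also prove that all $\Gamma$-symmetric spaces, the exceptions included, are formal in the sense of Rational Homotopy Theory.
\end{abstract}

\maketitle

\section{Introduction}

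When a compact Lie group $K$ acts on a space $X$, the equivariant cohomology $H_K^{\ast}(X;\QQ)$ is a module over $H^{\ast}(BK;\QQ)$. Since the work of Goresky, Kottwitz, and MacPherson \cite{GKM} the action is called \emph{equivariantly formal} if this module is free. The condition is useful because, for a torus acting on a compact manifold, it allows one to compute the equivariant cohomology inside that of the fixed point set.

A basic test case is the \emph{isotropy action} of a closed connected subgroup $K$ of a compact connected Lie group $G$ on $G/K$. If it is equivariantly formal, the pair $(G,K)$ is called \emph{isotropy formal}. Pairs of equal rank have this property. The isotropy formal pairs are also known when $K$ has rank one \cite{Carlson} or corank one \cite{CarlsonHe,Fok}. General criteria were found in \cite{CarlsonFok,Fok}, and by \cite{CarlsonFok} isotropy formality of $(G,K)$ implies that $G/K$ is formal in the sense of Rational Homotopy Theory.

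We are concerned with the case that $K=(G^{\Gamma})_0$ is the identity component of the fixed point set of an Abelian group $\Gamma$ of automorphisms. For finite $\Gamma$ the quotients $G/K$ are the $\Gamma$-symmetric spaces of Lutz \cite{Lutz}. Isotropy formality was proved for $\Gamma=\ZZ_2$ by Goertsches \cite{Goertsches}, for cyclic $\Gamma$ by Goertsches and Hagh Shenas Noshari \cite{GN}, and for $\Gamma=\ZZ_2\times\ZZ_2$ independently in \cite{AmannKollross} and \cite{thesis}. The most general result known to us is the theorem of Hagh Shenas Noshari \cite{HSN}, which covers $\Gamma=\ZZ_2\times\ZZ_k$. Amann and Kollross \cite[question 0.1]{AmannKollross} asked whether $(G,K)$ is always isotropy formal, and whether $G/K$ is at least formal. In \cite{HSN} the first question is put forward as a conjecture. We answer both questions.

Let $S$ be a maximal torus of $K$, and let $\fr{u}$ be a simple ideal of the complexified Lie algebra of $G$. The nonzero weights of $S$ on $\fr{u}$ form a root system $\Sigma(\fr{u})$, which may be empty or non-reduced. We call $\fr{u}$ \emph{defective} if the type of $(\fr{u},\Sigma(\fr{u}))$ is one of
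\begin{equation}\label{eq-seven}
(\fr{e}_6,A_2),\quad(\fr{e}_6,BC_2),\quad(\fr{e}_7,C_3),\quad(\fr{e}_7,BC_2),\quad(\fr{e}_8,F_4),\quad(\fr{e}_8,BC_2),\quad(\fr{e}_8,G_2).
\end{equation}

\begin{theorem}\label{thm-main}
Let $G$ be a compact connected Lie group, $\Gamma\subseteq\Aut(G)$ any Abelian subgroup, and $K=(G^{\Gamma})_0$.
\begin{enumerate}
\item The space $G/K$ is formal in the sense of Rational Homotopy Theory.
\item The pair $(G,K)$ is isotropy formal if and only if no simple ideal is defective. More precisely,
\[
\dim H^{\ast}(G/K)=2^a\cdot 3^b\cdot\dim H^{\ast}\bigl((G/K)^S\bigr),
\]
where $b$ is the number of $\Gamma$-orbits of defective ideals of type $(\fr{e}_8,F_4)$ and $a$ is the number of $\Gamma$-orbits of all other defective ideals.
\item Each of the seven types in \eqref{eq-seven} occurs with $G$ simple and $\Gamma$ finite.
\end{enumerate}
\end{theorem}

Thus the conjecture is true whenever $G$ has no factor of type $E$, but false in general. For instance, a subgroup $\ZZ_2^3$ of $G_2\subseteq E_6$ defines a $\ZZ_2^3$-symmetric space $E_6/\SU(3)$. Its total Betti number is $32$, whereas that of the fixed point set of $S$ is $16$. The reason is that $\SU(3)$ has a cubic invariant and $E_6$ has none. We can also say exactly for which groups $\Gamma$ the conjecture survives.

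\begin{theorem}\label{thm-groups}
Let $\Gamma$ be a group which is Abelian or finite. The following are equivalent.
\begin{enumerate}
\item For every action of $\Gamma$ by automorphisms on a compact connected Lie group $G$, the pair $(G,(G^{\Gamma})_0)$ is isotropy formal.
\item The group $\Gamma$ is Abelian and has no quotient isomorphic to $\ZZ_2^3$ or $\ZZ_3^3$.
\end{enumerate}
\end{theorem}

This applies to $\ZZ_m\times\ZZ_k$ for all $m$ and $k$, which for $m=2$ is the theorem of \cite{HSN}. It also applies to $\ZZ_m\times\ZZ_k\times\Gamma'$, where $\Gamma'$ is any finite Abelian group of order prime to $6$.

Here is an outline of the proof. In Section~\ref{sec-preliminaries} both kinds of formality are translated into properties of the restriction of invariant polynomials to $S$. In Section~\ref{sec-reduction} we pass to simple groups, along the lines of \cite{HSN}. After that our approach differs from the one taken there, since we never bring the individual automorphisms into a normal form. Commutativity of $\Gamma$ provides an $\fr{sl}_2$-triple for every weight of $S$. The weights therefore form a root system, and $S$ is described by a subset of the Dynkin diagram which is subject to strong restrictions (Section~\ref{sec-normal-form}). For the classical groups a look at the defining representation then suffices (Section~\ref{sec-classical}). For the remaining groups there are eleven tori to consider (Section~\ref{sec-exceptional}), and we settle them by evaluating traces of the adjoint representation at a few points (Section~\ref{sec-invariants}). The examples are constructed in Section~\ref{sec-examples}, and Theorem~\ref{thm-groups} is proved in Section~\ref{sec-groups}.

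Several ingredients are known from other subjects. The root system and its construction appear in Elduque's work on fine gradings \cite{Elduque}; see also \cite{ElduqueKochetov}. Our normal form is an index in the sense of Tits \cite{Tits}, and such indices were attached to commuting automorphisms by Gille and Pianzola \cite{GillePianzola}. The list of tori could be extracted from Yu's classification of Abelian subgroups \cite{Yu}. We derive it directly, using commutators much as in \cite{BFM}. Whether restriction of invariants is surjective was decided by Douglass and R\"ohrle \cite{DouglassRoehrle} for centers of Levi subalgebras, and by Helgason \cite{Helgason} for Cartan subspaces of symmetric spaces. Helgason's four exceptions EIV, EIII, EVII, and EIX correspond to the first, second, third, and fifth entries of \eqref{eq-seven}. To prove formality we have to know the ideal generated by the restricted invariants also when surjectivity fails, so we carry out these computations in full.

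\section{Preliminaries}\label{sec-preliminaries}

Here we fix notation and collect the facts about compact Lie groups and their homogeneous spaces that will be needed. As in \cite{HSN}, the Lie algebra of $G$ is written $\lieg_{\RR}$ and its complexification $\lieg$, and similarly for other groups. Cohomology has complex coefficients; neither notion of formality is affected by this. We put $\omega=e^{2\pi\I/3}$.

\subsection{Roots and centralizers}
The first item below is classical. For the other two see \cite{Borel} and \cite{BorelSiebenthal}.

\begin{proposition}\label{prop-centralizers}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item The centralizer of a torus, or of an element of $\lieg_{\RR}$, is connected.
\item If $G$ is simply-connected, the centralizer of every element of $G$ is connected. Hence any two commuting elements lie in a common maximal torus.
\item If $G$ is simple and the centralizer of $h\in G$ is semisimple, then the order of $\Ad_h$ is $1$ or one of the coefficients of the highest root.
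\end{enumerate}
\end{proposition}

Let $G$ be simple and simply-connected, with maximal torus $T$, roots $\Delta$, and simple roots $\Pi$. For $J\subseteq\Pi$ let $L_J$ be the centralizer of $\bigcap_{\alpha\in J}\ker\alpha$. This subspace is the center of $\liel_J$, and the roots of $L_J$ are the roots in the span of $J$. The torus $T$ is the direct product of the circles $\alpha^{\vee}(S^1)$, $\alpha\in\Pi$. The commutator subgroup $L_J'$ is simply-connected, and $T\cap L_J'$ is the product of the circles with $\alpha\in J$.

If $w_J$ is the longest element of the Weyl group of $L_J$, then $-w_J$ permutes $J$. This is the \emph{opposition involution} of $J$. It preserves every connected component of $J$, and on components of type $\fr{a}_n$ ($n\geq2$) or $\fr{e}_6$ it is the non-trivial symmetry of the diagram.

We number simple roots as in \cite{Bourbaki} and often write $j$ for $\alpha_j$. In type $\fr{e}_n$ the nodes $1,3,4,\ldots,n$ form a chain and $2$ is joined to $4$. The following data are taken from the same source.
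\begin{center}
\begin{tabular}{l|l|l|l}
& highest root & degrees of basic invariants & generator of $Z(G)$\\ \hline
$\fr{e}_6$ & $1,2,2,3,2,1$ & $2,5,6,8,9,12$ & $\alpha_1^{\vee}(\omega)\alpha_3^{\vee}(\omega^2)\alpha_5^{\vee}(\omega)\alpha_6^{\vee}(\omega^2)$\\
$\fr{e}_7$ & $2,2,3,4,3,2,1$ & $2,6,8,10,12,14,18$ & $\alpha_2^{\vee}(-1)\alpha_5^{\vee}(-1)\alpha_7^{\vee}(-1)$\\
$\fr{e}_8$ & $2,3,4,6,5,4,3,2$ & $2,8,12,14,18,20,24,30$ & $1$
\end{tabular}
\end{center}

\subsection{Equivariant cohomology and invariants}
Let $K$ be a closed connected subgroup of a compact connected Lie group $G$. Let $S$ be a maximal torus of $K$, put $r=\dim S$, and let $W_K$ be the Weyl group of $K$. We rely on two standard results.

\begin{proposition}[{\cite[p.\,46]{Hsiang}, \cite{GoertschesZoller}}]\label{prop-betti}
The pair $(G,K)$ is isotropy formal if and only if $\dim H^{\ast}(G/K)=\dim H^{\ast}((G/K)^S)$.
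\end{proposition}

\begin{proposition}[{\cite{GHV}; see also \cite[section 2.2]{CarlsonFok}}]\label{prop-cartan}
Let $\fr{i}\subseteq H^{\ast}(BK)$ be the ideal generated by the image of $H^{>0}(BG)$. If $\fr{i}$ is generated by a regular sequence of homogeneous elements, then $G/K$ is formal, and $H^{\ast}(G/K)$ is the tensor product of $H^{\ast}(BK)/\fr{i}$ with an exterior algebra on $\rank G-r$ generators.
\end{proposition}

Write $P=\CC[\lies]$ for the ring of polynomials on $\lies$, and let $N=N_G(S)/Z_G(S)$, a finite group acting faithfully on $\lies$. Let $R\subseteq P^N$ be the image of the restriction map $\CC[\lieg]^G\rightarrow P$. Let $I$ be the ideal of $P^N$ generated by the homogeneous elements of $R$ of positive degree. Since $P$ is a finite $R$-module, $I$ has finite codimension.

\begin{definition}
The \emph{defect} of $(G,K)$ is $\kappa=\dim P^N/I$. We say that $(G,K)$ has \emph{property (CI)} if $N$ is generated by reflections and $I$ is generated by $r$ homogeneous elements.
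\end{definition}

Both notions depend only on the inclusion $\lies\subseteq\lieg$. If $N$ is generated by reflections and $R=P^N$, then (CI) holds and $\kappa=1$, because $P^N$ is a polynomial ring in $r$ variables. The next statement is a quantitative variant of \cite[theorem 1.4]{CarlsonFok}.

\begin{proposition}\label{prop-criterion}
If $(G,K)$ has property (CI), then $G/K$ is formal and
\[
\dim H^{\ast}(G/K)=\kappa\cdot\dim H^{\ast}\bigl((G/K)^S\bigr).
\]
In particular, $(G,K)$ is then isotropy formal if and only if $\kappa=1$.
\end{proposition}
\begin{proof}
We have $H^{\ast}(BK)=P^{W_K}$ and $\fr{i}=I\cdot P^{W_K}$. This is an ideal of finite codimension in a polynomial ring in $r$ variables, and it has $r$ homogeneous generators. These form a regular sequence, so Proposition~\ref{prop-cartan} applies. As $N$ is a reflection group, $P$ is a free $P^N$-module. Its graded direct summand $P^{W_K}$ is therefore free as well, of rank $[N:W_K]$. Hence
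\[
\dim H^{\ast}(G/K)=\kappa\cdot[N:W_K]\cdot2^{\rank G-r}.
\]
On the other hand, $(G/K)^S=N_G(S)/N_K(S)$ has $[N:W_K]$ components. Each is diffeomorphic to the compact connected group $Z_G(S)/S$, which has rank $\rank G-r$ and hence total Betti number $2^{\rank G-r}$. The last assertion follows from Proposition~\ref{prop-betti}.
\end{proof}

\section{Passing to the simple ideals}\label{sec-reduction}

The reduction principle of \cite[section 3]{HSN} transfers isotropy formality from simple groups to arbitrary ones. We need a version that keeps track of the defect. In this section $\Gamma$ may be any group acting by automorphisms on a compact connected Lie group $G$, and $K=(G^{\Gamma})_0$.

Choose representatives $\lieg_1,\ldots,\lieg_t$ for the $\Gamma$-orbits of simple ideals of $\lieg$. Let $\Gamma_j$ be the stabilizer of $\lieg_j$, a subgroup of finite index in $\Gamma$. It acts on the simply-connected compact group $G_j$ belonging to $\lieg_j$, and we put $K_j=(G_j^{\Gamma_j})_0$.

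\begin{proposition}\label{prop-reduction}
The defect of $(G,K)$ is the product of the defects of the pairs $(G_j,K_j)$. If all these pairs have property (CI), then so does $(G,K)$. Moreover, $\Sigma(\lieg_j)$ is the set of nonzero weights of a maximal torus of $K_j$ on $\lieg_j$.
\end{proposition}
\begin{proof}
Let $\fr{z}$ be the center of $\lieg$, and index all objects attached to $(G_j,K_j)$ by $j$. For $X\in\liek_j$ set $\iota_j(X)=\sum_{\gamma}\gamma(X)$, where $\gamma$ runs through representatives of $\Gamma/\Gamma_j$. Then $\iota_j$ maps $\liek_j$ isomorphically onto the fixed point set of $\Gamma$ in $\bigoplus_{\gamma}\gamma(\lieg_j)$. So we may take
\[
\lies=\fr{z}^{\Gamma}\oplus\iota_1(\lies_1)\oplus\ldots\oplus\iota_t(\lies_t),
\]
which proves the last assertion.

An inner automorphism normalizing $\lies$ fixes $\fr{z}^{\Gamma}$ pointwise. Its action on $\iota_j(\lies_j)$ is determined by its action on $\lieg_j$, and so is given by an element of $N_j$. Conversely, if an inner automorphism $n$ of $\lieg_j$ normalizes $\lies_j$, we extend it by $\gamma n\gamma^{-1}$ on $\gamma(\lieg_j)$ and by the identity on all other ideals. This shows $N=N_1\times\ldots\times N_t$.

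The ring $\CC[\lieg]^G$ is the tensor product of $\CC[\fr{z}]$ and the rings of invariants of the simple ideals. Each $\gamma$ identifies the invariants of $\gamma(\lieg_j)$ with those of $\lieg_j$. Therefore $R=\CC[\fr{z}^{\Gamma}]\otimes R_1\otimes\ldots\otimes R_t$, and $I$ is generated by a basis of $(\fr{z}^{\Gamma})^{\ast}$ together with $I_1,\ldots,I_t$. The first two assertions follow.
\end{proof}

\section{Restricted roots and normal forms}\label{sec-normal-form}

From here to the end of Section~\ref{sec-invariants}, $G$ is simple and simply-connected, $\Gamma\subseteq\Aut(G)$ is Abelian, and $K=(G^{\Gamma})_0$. Put $L=Z_G(S)$. Since $S$ is a maximal torus of $K$, we have
\begin{equation}\label{eq-fixed}
\liel^{\Gamma}=\lies.
\end{equation}
In particular, $\Gamma$ fixes no nonzero vector of $[\liel,\liel]$. Decompose $\lieg=\liel\oplus\bigoplus_{\lambda\in\Sigma}\lieg_{\lambda}$ into weight spaces of $\lies$, and call $m_{\lambda}=\dim\lieg_{\lambda}$ the \emph{multiplicity} of $\lambda$. All summands are $\Gamma$-invariant. Let $H_{\lambda}\in\I\lies_{\RR}$ be dual to $\lambda$ with respect to the Killing form $\langle\cdot,\cdot\rangle$, and put $\lambda^{\vee}=2H_{\lambda}/\langle\lambda,\lambda\rangle$. The construction in the next proof is that of \cite[section 4]{Elduque}.

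\begin{proposition}\label{prop-root-system}
The set $\Sigma$ is a possibly non-reduced root system of rank $r$, and $N$ is its Weyl group. For each $\lambda\in\Sigma$ the following hold.
\begin{enumerate}
\item The element $\lambda^{\vee}$ has integral eigenvalues in every finite-dimensional representation of $\lieg$.
\item The reflection $s_{\lambda}$ is induced by $\exp(E+\overline{E})$ for some $E\in\lieg_{\lambda}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Abelian group $\Gamma$ acts unitarily on $\lieg_{\lambda}$, so it has an eigenvector $E$ there, with some unitary character $\chi$. Then $\overline{E}\in\lieg_{-\lambda}$ has character $\chi^{-1}$, and $[E,\overline{E}]$ lies in $\liel^{\Gamma}=\lies$. For $X\in\lies$ we have $\langle[E,\overline{E}],X\rangle=\lambda(X)\langle E,\overline{E}\rangle$. Thus $[E,\overline{E}]$ is a nonzero multiple of $H_{\lambda}$. Hence $E$, $\overline{E}$, and $H_{\lambda}$ span the complexification of a copy of $\fr{su}(2)$ in $\lieg_{\RR}$, with coroot $\lambda^{\vee}$. This gives (1).

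For a suitable scaling of $E$, the element $\exp(E+\overline{E})$ sends $H_{\lambda}$ to $-H_{\lambda}$. It also centralizes $\ker\lambda\subseteq\lies$, which gives (2). The group $N$ preserves $\Sigma$, and $\Sigma$ spans $\lies^{\ast}$ because $\lieg$ has no center. So $\Sigma$ is a root system whose Weyl group is contained in $N$.

To prove equality, it suffices to show that an element $n\in N$ preserving a positive system $\Sigma^{+}$ is trivial. Such an element fixes $X=\sum_{\lambda\in\Sigma^{+}}\I H_{\lambda}$, on which no member of $\Sigma$ vanishes. The group $Z_G(X)$ is connected and has the same Lie algebra as $L$. Hence $n$ is represented by an element of $L$, and $n=1$.
\end{proof}

Choose a maximal torus $T\supseteq S$ of $G$ and a positive system $\Sigma^{+}$. Choose positive roots $\Delta^{+}$ for $T$ which restrict into $\Sigma^{+}\cup\{0\}$, and let $J\subseteq\Pi$ be the set of simple roots vanishing on $\lies$. Then $L=L_J$. Let $\Theta$ be the image of $\Gamma$ in $\Out(G)$, viewed as a group of permutations of $\Pi$. Write the highest root of $\Delta$ as $\sum_{\alpha\in\Pi}n_{\alpha}\alpha$.

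\begin{proposition}\label{prop-normal-form}
The set $J$ is $\Theta$-invariant, and the following hold.
\begin{enumerate}
\item We have $\lies=Z(\liel)^{\Theta}$. In particular, $r$ is the number of $\Theta$-orbits in $\Pi-J$.
\item The roots in an orbit $O\subseteq\Pi-J$ have a common restriction $\lambda_O$ to $\lies$, and the $\lambda_O$ are the simple roots of $\Sigma$. If $r>0$, then $\Sigma$ is irreducible with highest root $\sum_O n_O\lambda_O$, where $n_O=\sum_{\alpha\in O}n_{\alpha}$.
\item For each orbit $O\subseteq\Pi-J$, the opposition involution of $J\cup O$ preserves $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given $\gamma\in\Gamma$, choose $l\in L$ such that $\nu=\Ad_l\circ\gamma$ preserves $\liet$ and the positive roots of $\liel$. As $\nu$ fixes $\lies$ pointwise, it also preserves the remaining positive roots. So $\nu$ permutes $\Pi$ and preserves $J$, and this permutation is the class of $\gamma$ in $\Out(G)$. The maps $\nu$ and $\gamma$ agree on $Z(\liel)$. Since $\lies\subseteq Z(\liel)^{\Gamma}\subseteq\liel^{\Gamma}=\lies$, we obtain (1).

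By (1), the $\lambda_O$ are well defined and form a basis of $\lies^{\ast}$. Every element of $\Sigma$ is the restriction of a root. Its coefficients in this basis are therefore integers of one sign, bounded in absolute value by the $n_O$. The restriction of the highest root attains all these bounds, and all $n_O$ are positive. This proves (2).

The roots of $L_{J\cup O}$ are those which restrict to multiples of $\lambda_O$. By Proposition~\ref{prop-root-system} there is an element of $L_{J\cup O}$ which normalizes $S$, hence $L$, and sends $\lambda_O$ to $-\lambda_O$. After multiplying it by an element of $L$, we may assume that it normalizes $T$ and makes the positive roots of $L$ negative. It then makes all positive roots of $L_{J\cup O}$ negative, so it represents $w_{J\cup O}$. Thus $w_{J\cup O}$ preserves the roots of $L$, which is (3).
\end{proof}

\begin{corollary}\label{cor-extreme}
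If $r\leq1$ or $r=\rank G$, then $R=P^N$.
\end{corollary}
\begin{proof}
For $r=0$ there is nothing to prove. For $r=1$ we have $N=\{\pm1\}$, and the Killing form generates $P^N$. The case $r=\rank G$ is Chevalley's restriction theorem.
\end{proof}

\section{The case that $G$ is classical}\label{sec-classical}

\begin{theorem}\label{thm-classical}
Suppose that $\lieg$ is of classical type. If it is of type $\fr{d}_4$, suppose also that $|\Theta|\neq3$. Then $R=P^N$.
\end{theorem}
\begin{proof}
Write $\lieg$ as $\fr{sl}(V)$, $\fr{so}(V)$, or $\fr{sp}(V)$. In type $\fr{d}_4$ the Abelian group $\Theta$ has order at most $2$, and we take for $V$ an $8$-dimensional irreducible module whose class is fixed by $\Theta$. Then every element of $\Gamma$ has the form $X\mapsto gXg^{-1}$ or, for $\fr{sl}(V)$ only, the form $X\mapsto-gX^tg^{-1}$. Let $V_x$ denote the weight space of $x\in\lies^{\ast}$ in $V$.

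Suppose first that $\lieg=\fr{sl}(V)$ and that $\Theta$ is trivial. Let $x_1,\ldots,x_n$ be the distinct weights of $\lies$ on $V$. Put $d_i=\dim V_{x_i}$, and let $h_i$ be the projection onto $V_{x_i}$. By Proposition~\ref{prop-normal-form}, $\lies=Z(\liel)$ consists of all traceless linear combinations of the $h_i$. For $i\neq j$ we have $x_i-x_j\in\Sigma$. Computing with the trace form of $V$, we find
\begin{equation}\label{eq-coroot}
(x_i-x_j)^{\vee}=\frac{2d_j}{d_i+d_j}\,h_i-\frac{2d_i}{d_i+d_j}\,h_j.
\end{equation}
The first coefficient lies strictly between $0$ and $2$, and it is an integer by Proposition~\ref{prop-root-system}. So all $d_i$ are equal to one number $d$, and $N$ is the group of permutations of the $x_i$. The polynomials $\tr X^k=d\sum_ix_i^k$ generate $P^N$.

In all other cases the weights of $\lies$ on $V$, counted with multiplicity, are symmetric about $0$. For $\fr{sl}(V)$ this holds because $\lies$ is fixed by an outer automorphism. Let $\pm x_1,\ldots,\pm x_n$ be the distinct nonzero weights and put $d_i=\dim V_{x_i}$. Let $h_i$ now be the endomorphism which is $\pm1$ on $V_{\pm x_i}$ and zero on all other weight spaces. Then $h_i\in\lieg$. For generic $X\in\lies$ we can write $h_i=f_i(X)$ with an odd polynomial $f_i$. Maps of the two forms above commute with taking odd powers, so $h_i$ is fixed by $\Gamma$. By \eqref{eq-fixed} it lies in $\lies$. It follows that $h_1,\ldots,h_n$ is a basis of $\lies$, with dual basis $x_1,\ldots,x_n$.

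Again $x_i-x_j\in\Sigma$ for $i\neq j$, and \eqref{eq-coroot} holds. So all $d_i$ are equal to one number $d$, and $N$ contains the permutations of the $x_i$. If $\lieg=\fr{so}(V)$, $d=1$, and $V_0=0$, then $r=\rank G$ and Corollary~\ref{cor-extreme} applies. Otherwise $x_i$ or $2x_i$ belongs to $\Sigma$, so $N$ contains all sign changes as well. The invariants of the group of signed permutations are generated by the polynomials $\tr X^{2k}=2d\sum_ix_i^{2k}$. Hence $P^N\subseteq R$.
\end{proof}

\section{The case that $G$ is exceptional}\label{sec-exceptional}

We now list the tori which are not covered by Corollary~\ref{cor-extreme} or Theorem~\ref{thm-classical}.

\begin{theorem}\label{thm-list}
Suppose that $2\leq r<\rank G$, and that $\lieg$ is exceptional or of type $\fr{d}_4$ with $|\Theta|=3$. Then $\lieg$, $\Theta$, $J$, and $\Sigma$ are as in one of the following rows. Where a number $m$ is given, the long roots of $\Sigma$ have multiplicity $1$ and the short roots have multiplicity $m$.
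\begin{center}
\begin{tabular}{r|c|c|l|l|c|c}
& $\lieg$ & $|\Theta|$ & $J$ & $(n_O)$ & $\Sigma$ & $m$\\ \hline
1 & $\fr{d}_4$ & $3$ & $\emptyset$ & $2,3$ & $G_2$ & $3$\\
2 & $\fr{e}_6$ & $2$ & $\emptyset$ & $2,3,4,2$ & $F_4$ & $2$\\
3 & $\fr{e}_6$ & $1$ or $2$ & $\{1,3,5,6\}$ & $2,3$ & $G_2$ & $9$\\
4 & $\fr{e}_7$ & $1$ & $\{2,5,7\}$ & $2,3,4,2$ & $F_4$ & $4$\\ \hline
5 & $\fr{e}_6$ & $1$ & $\{2,3,4,5\}$ & $1,1$ & $A_2$ & \\
6 & $\fr{e}_6$ & $2$ & $\{3,4,5\}$ & $2,2$ & $BC_2$ & \\
7 & $\fr{e}_7$ & $1$ & $\{2,3,4,5\}$ & $2,2,1$ & $C_3$ & $8$\\
8 & $\fr{e}_7$ & $1$ & $\{2,3,4,5,7\}$ & $2,2$ & $BC_2$ & \\
9 & $\fr{e}_8$ & $1$ & $\{2,3,4,5\}$ & $2,4,3,2$ & $F_4$ & $8$\\
10 & $\fr{e}_8$ & $1$ & $\{2,3,4,5,6,7\}$ & $2,2$ & $BC_2$ & \\
11 & $\fr{e}_8$ & $1$ & $\{1,2,3,4,5,6\}$ & $3,2$ & $G_2$ & $27$
\end{tabular}
\end{center}
\end{theorem}

Rows 5 to 11 are the seven types in \eqref{eq-seven}. For the proof we recall the coefficients of the highest root of an irreducible root system of small rank. In rank $2$ they are $(1,1)$, $(1,2)$, $(2,2)$, and $(2,3)$ for $A_2$, $B_2$, $BC_2$, and $G_2$, respectively. In rank $3$ they are at most $2$, and $(1,2,2)$ occurs, up to order, only for $B_3$ and $C_3$. In rank $4$ only $F_4$ has a coefficient exceeding $2$.

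If $\Theta$ is trivial, then the preimage $\widetilde{\Gamma}\subseteq G$ of $\Gamma$ under the conjugation action centralizes $S$, and so lies in $L$. In this situation we write $L'=L_J'$ and put
\[
F=L'\cap\bigl(\widetilde{\Gamma}\cdot Z(L)_0\bigr).
\]
Because $L=L'\cdot Z(L)_0$, the groups $F$ and $\Gamma$ induce the same automorphisms of $\liel$. Thus $F$ fixes no nonzero vector of $[\liel,\liel]$. Moreover, all commutators of elements of $F$ lie in $Z(G)\cap L'$.

\begin{lemma}\label{lem-type-a}
Suppose that $\lieg$ is exceptional, that $\Theta$ is trivial, and that $J$ has a component $C$ of type $\fr{a}_n$ or $\fr{b}_2$. Then $\lieg$ is of type $\fr{e}_6$ or $\fr{e}_7$. Put $J_0=\{1,3,5,6\}$ in the first case and $J_0=\{2,5,7\}$ in the second. Then $J_0\subseteq J$ and $C\cap J_0\neq\emptyset$.
\end{lemma}
\begin{proof}
The direct factor of $L'$ belonging to $C$ is $\SU(n+1)$ or $\Sp(2)$. In these groups every Abelian subgroup lies in a maximal torus, and so fixes nonzero vectors of the Lie algebra. Hence the projection of $F$ to this factor is not Abelian, and the projection of $Z(G)\cap L'$ is not trivial. This excludes $\fr{g}_2$, $\fr{f}_4$, and $\fr{e}_8$. In types $\fr{e}_6$ and $\fr{e}_7$ the center has prime order, so $Z(G)\subseteq L'$. Both assertions now follow from the formula for the generator of $Z(G)$ in Section~\ref{sec-preliminaries}.
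\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-list}]
We first determine $J$.

\medskip\noindent\textbf{Claim 1.} \emph{If $\Theta$ is non-trivial, then $J$ is as in row 1, 2, 3, or 6.}

In type $\fr{d}_4$ there are only two orbits in $\Pi$, so $J=\emptyset$. In type $\fr{e}_6$ the orbits are $\{2\}$, $\{4\}$, $\{3,5\}$, and $\{1,6\}$, with $n_O=2,3,4,2$. If $J\neq\emptyset$, then $r$ is $2$ or $3$. Any three of the four numbers include one larger than $2$, so $r=2$. The coefficient $4$ does not occur in rank $2$, so $\{3,5\}\subseteq J$. This leaves $\{1,3,5,6\}$, $\{3,4,5\}$, and $\{2,3,5\}$. The last set violates Proposition~\ref{prop-normal-form}(3) for $O=\{1,6\}$, because the opposition involution of $J\cup O$ exchanges $1$ and $3$.

\medskip\noindent From now on $\Theta$ is trivial, so that $1\leq|J|\leq\rank G-2$. This excludes $\fr{g}_2$. In type $\fr{f}_4$ all components of $J$ would be of type $\fr{a}_1$, $\fr{a}_2$, or $\fr{b}_2$, contrary to Lemma~\ref{lem-type-a}. So $\lieg$ is of type $\fr{e}_6$, $\fr{e}_7$, or $\fr{e}_8$.

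\medskip\noindent\textbf{Claim 2.} \emph{If $J$ has no component of type $\fr{a}_n$, then $J$ is as in row 5, 7, 9, 10, or 11.}

Every component contains $\{2,3,4,5\}$, so $J$ is connected. Apart from the sets in the rows named, the bound on $|J|$ permits only $\{1,\ldots,5\}$ and $\{2,\ldots,6\}$. Adding one node to either of them gives the diagram $\{1,\ldots,6\}$, whose opposition involution exchanges $1$ and $6$. Both sets therefore violate Proposition~\ref{prop-normal-form}(3).

\medskip\noindent\textbf{Claim 3.} \emph{If $J$ has a component of type $\fr{a}_n$, then $J$ is as in row 3, 4, or 8.}

We apply Lemma~\ref{lem-type-a}. In type $\fr{e}_6$ the bound $|J|\leq4$ gives $J=J_0$. In type $\fr{e}_7$ we have $J=\{2,5,7\}\cup J'$ with $J'\subseteq\{1,3,4,6\}$ and $|J'|\leq2$. A component containing $1$ or $3$ either meets $J_0$ or is not of type $\fr{a}_n$. In both cases it contains $3$ and $4$, so that $J'=\{3,4\}$. This is row 8.

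Otherwise $J'\subseteq\{4,6\}$, and $J'=\emptyset$ is row 4. The opposition involution of the chain $\{2,4,5,6,7\}$ exchanges $4$ and $6$, which rules out $J'=\{4\}$ and $J'=\{6\}$. Suppose finally that $J'=\{4,6\}$. Then $L'=\SU(6)$. The group $F$ acts irreducibly on $\CC^6$, since it has no fixed vector in $\fr{su}(6)$, and its commutators are $\pm1$. The square of each element of $F$ is thus central in $F$, hence scalar. So the image of $F$ in $\mathrm{PU}(6)$ is a finite $2$-group. This is impossible, because the degree of an irreducible projective representation divides the order of the group.

\medskip\noindent It remains to find $\Sigma$ and $m$. By Proposition~\ref{prop-normal-form}(2), the numbers $n_O$ determine the type of $\Sigma$ in all rows but row 7. Multiplicities are invariant under $N$, and so depend only on the length of a root. If an orbit $O$ consists of a single node not adjacent to $J$, then $\lambda_O$ has multiplicity $1$.

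In the rows of type $G_2$ this applies to the orbit with $n_O=2$, and in the rows of type $F_4$ to the orbit with $n_O=3$. In both cases $\lambda_O$ is long. The number $m$ is then given by
\[
\dim\lieg-\dim\liel=6(1+m)\quad\text{or}\quad\dim\lieg-\dim\liel=24(1+m),
\]
respectively. Here $\dim\liel=4,6,18,13,32,80$ in rows $1,2,3,4,9,11$.

In row 7 the simple root coming from node $7$ has coefficient $1$ and multiplicity $1$. Those coming from nodes $1$ and $6$ have multiplicity $8$, as one sees in a subdiagram of type $\fr{d}_5$. In $B_3$ the simple root with coefficient $1$ has the same length as another simple root. Hence $\Sigma$ is of type $C_3$, and the root of multiplicity $1$ is the long one.
\end{proof}

\section{Invariants on the eleven tori}\label{sec-invariants}

\begin{theorem}\label{thm-defects}
In every row of Theorem~\ref{thm-list} the pair $(G,K)$ has property (CI). The defect is $1$ in rows 1 to 4. It is $3$ in row 9, and $2$ in rows 5, 6, 7, 8, 10, and 11.
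\end{theorem}

The proof occupies the rest of this section. By Proposition~\ref{prop-root-system} the group $N$ is a reflection group, so it only remains to compute $I$. The ring $R$ contains the polynomials
\[
p_k=\tr(\ad_X)^k=\sum_{\lambda\in\Sigma}m_{\lambda}\lambda^k.
\]
For the use of such sums as basic invariants, compare \cite{Mehta}. In the coordinates chosen below, $p_2$ is a nonzero multiple of $\sum_ix_i^2$.

The degrees of $N$ are distinct in every case. A homogeneous invariant whose degree is one of them can serve as a basic invariant as soon as it is nonzero at a point where all decomposable invariants of that degree vanish. We write $R_k$ for the part of $R$ of degree $k$. The degrees listed in Section~\ref{sec-preliminaries} show that
\begin{equation}\label{eq-gaps}
R_3=0\text{ and }R_4=\CC p_2^2\text{ in types }\fr{e}_6,\fr{e}_7,\fr{e}_8,\qquad R_6=\CC p_2^3\text{ in type }\fr{e}_8.
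\end{equation}

\subsection*{Root systems of type $A_2$ and $G_2$}
We take $\lies$ to be the plane $x_1+x_2+x_3=0$. The roots of $A_2$ are the $x_i-x_j$, and $G_2$ has in addition the short roots $\pm x_i$. At $v=(1,\omega,\omega^2)$ we have $p_2(v)=0$, $x_i^6=1$, and $(x_i-x_j)^6=-27$.

For $A_2$ we have $P^N=\CC[p_2,y]$ with $\deg y=3$. Since $p_6(v)\neq0$, the class of $p_6$ modulo $p_2$ is a nonzero multiple of $y^2$. As $R_3=0$, we get $I=(p_2,y^2)$ in row 5.

For $G_2$ we have $P^N=\CC[p_2,y]$ with $\deg y=6$, and
\[
p_{6j}(v)=6\bigl((-27)^j+m\bigr).
\]
In rows 1 and 3 this gives $p_6(v)\neq0$, so $R=P^N$. In row 11 it gives $p_{12}(v)\neq0$, and \eqref{eq-gaps} shows that $I=(p_2,y^2)$.

\subsection*{Root systems of type $BC_2$ and $C_3$}
The roots of $BC_2$ are $\pm x_i$, $\pm2x_i$, and $\pm x_1\pm x_2$, and $P^N=\CC[p_2,y]$ with $\deg y=4$. At $u=(1,\I)$ we have $p_2(u)=0$, while the eighth power of every root is positive. So $p_8(u)>0$, whatever the multiplicities are. By \eqref{eq-gaps} we get $I=(p_2,y^2)$ in rows 6, 8, and 10.

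In row 7 the roots are $\pm2x_i$, of multiplicity $1$, and $\pm x_i\pm x_j$, of multiplicity $8$. The degrees of $N$ are $2,4,6$. At $v=(1,\omega,\omega^2)$ we have $p_2(v)=0$ and
\[
p_6(v)=6\cdot64+8\cdot(6-6\cdot27)=-864.
\]
Therefore $P^N=\CC[p_2,y,p_6]$ with $\deg y=4$. Let $u=(1,\I,0)$. The point $\I u$ lies in the $N$-orbit of $u$, so $p_2(u)=p_6(u)=0$. The eighth power of every root is non-negative at $u$, and $p_8(u)>0$. Together with \eqref{eq-gaps} this yields $I=(p_2,p_6,y^2)$.

\subsection*{Root systems of type $F_4$}
The long roots are $\pm x_i\pm x_j$. The short roots are $\pm x_i$ and $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. The degrees of $N$ are $2,6,8,12$. We use the points
\[
u=(1,\I,0,0),\qquad v=(1,\omega,\omega^2,0),\qquad w=(1,1,1,\sqrt{-3}),
\]
at all of which $p_2$ vanishes. The next table lists the nonzero values of $\lambda^4$ at $u$, and of $\lambda^6$ at $v$ and $w$. The number of roots taking each value is given in brackets.
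\begin{center}
\begin{tabular}{l|c|c|c}
& $\lambda(u)^4$ & $\lambda(v)^6$ & $\lambda(w)^6$\\ \hline
long roots & $-4\ [4]$,\quad $1\ [16]$ & $-27\ [6]$,\quad $1\ [18]$ & $64\ [18]$\\
short roots & $1\ [4]$,\quad $-1/4\ [16]$ & $1\ [18]$ & $-27\ [6]$,\quad $1\ [18]$
\end{tabular}
\end{center}
We read off
\[
p_6(v)=18(m-8),\qquad p_8(u)=80+5m,\qquad p_{12}(u)=-240+\tfrac{15}{4}m.
\]
Let $y$ be the sum of the sixth powers of the short roots. Then $y(v)=18$, so $y$ is a basic invariant. As $\I u$ lies in the $N$-orbit of $u$, we have $y(u)=0$. For $m\in\{2,4,8\}$ neither $p_8(u)$ nor $p_{12}(u)$ vanishes, and hence
\[
P^N=\CC[p_2,y,p_8,p_{12}].
\]
In rows 2 and 4 we also have $p_6(v)\neq0$. So $y$ may be replaced by $p_6$, and $R=P^N$.

Consider now row 9, where $m=8$, and the image of $I$ in $P^N/(p_2,p_8,p_{12})=\CC[y]$. By \eqref{eq-gaps} it does not contain $y$. The degrees of $\fr{e}_8$ show that $R_{12}$ is at most one-dimensional modulo $p_2$, and so is spanned by $p_{12}$ modulo $p_2$. Hence the image of $I$ does not contain $y^2$ either.

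For reasons of degree, $p_{18}\equiv c\,y^3+c'\,y\,p_{12}$ modulo $p_2$, with constants $c$ and $c'$. The table gives
\begin{center}
\begin{tabular}{c|r|r|r|r}
& $y$ & $p_{12}$ & $p_{18}$ & $p_{18}/(y\,p_{12})$\\ \hline
$v$ & $18$ & $4536$ & $-117936$ & $-13/9$\\
$w$ & $-144$ & $108864$ & $3773952$ & $-13/54$
\end{tabular}
\end{center}
The two quotients differ, so $c\neq0$. Therefore $I=(p_2,p_8,p_{12},y^3)$. This completes the proof of Theorem~\ref{thm-defects}.

\begin{proof}[Proof of Theorem~\ref{thm-main}, parts (1) and (2)]
Let $G$ be simple. By Corollary~\ref{cor-extreme} and Theorems~\ref{thm-classical}, \ref{thm-list}, and~\ref{thm-defects}, the pair $(G,K)$ has property (CI). Its defect is $3$ for type $(\fr{e}_8,F_4)$, it is $2$ for the other six types in \eqref{eq-seven}, and it is $1$ in all remaining cases. For arbitrary $G$, Proposition~\ref{prop-reduction} then shows that $(G,K)$ has property (CI) and defect $2^a3^b$. Now apply Proposition~\ref{prop-criterion}.
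\end{proof}

\section{Realization of the seven types}\label{sec-examples}

In this section we prove part (3) of Theorem~\ref{thm-main}. Six of the seven examples come from the following observation.

Let $G$ be simple and simply-connected and let $J\subseteq\Pi$. Suppose that $F\subseteq L_J'$ is a finite group whose commutators lie in $Z(G)$, and which fixes no nonzero vector of $[\liel_J,\liel_J]$. Then $\Gamma=\Ad(F)$ is Abelian. The centralizer of $Z(\liel_J)$ in $\lieg^{\Gamma}$ is $\liel_J^{\Gamma}=Z(\liel_J)$, so $Z(\liel_J)$ is a Cartan subalgebra of $\lieg^{\Gamma}$. Hence $\Gamma$ realizes the row of Theorem~\ref{thm-list} belonging to $J$. The groups $\ZZ_2^3$ and $\ZZ_3^3$ that we use are well-known non-toral subgroups; see \cite{Borel,Griess}.

\subsection*{Rows 5, 7, and 9}
Here $L_J'=\Spin(8)$. Let $F\cong\ZZ_2^3$ be the group of automorphisms of the octonions which change the signs of the three standard generators. It lies in $G_2$, and $G_2\subseteq\mathrm{SO}(8)$ lifts to $\Spin(8)$. The group $F$ acts on the standard basis of the octonions by eight distinct real characters. It therefore has no fixed vector in $\fr{so}(8)=\Lambda^2\RR^8$.

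In these examples $K$ is easy to identify. Each $\lieg_{\lambda}$ is a trivial one-dimensional or an irreducible $8$-dimensional module of $\Spin(8)$. In the latter case it restricts to the complexified octonions on $G_2$. So each $\lieg_{\lambda}$ contains exactly one line fixed by $F$, and $\liek$ has root system $\Sigma$. Thus $\liek$ is of type $\fr{a}_2$, $\fr{c}_3$, and $\fr{f}_4$, respectively. The total Betti numbers of $G/K$ are $32$, $32$, and $48$, while that of $(G/K)^S$ is $16$ each time.

\subsection*{Rows 8 and 10}
For a subset $A\subseteq\{1,\ldots,n\}$ of even cardinality, let $e_A\in\Spin(n)$ be the Clifford product of the corresponding basis vectors. The commutator of $e_A$ and $e_B$ is $(-1)^{|A\cap B|}$. If a family of such subsets separates the points of $\{1,\ldots,n\}$, then the $e_A$ have no common fixed vector in $\fr{so}(n)$.

In row 10 we have $L_J'=\Spin(12)$. Take the sets $\{2i-1,2i,2i+1,2i+2\}$ for $1\leq i\leq5$, together with $\{1,3,5,7,9,11\}$. They separate points and all their intersections are even. So the corresponding $e_A$ generate an Abelian group $F$ as required.

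In row 8 we have $L_J'=\Spin(8)\times\Sp(1)$. The generator of $Z(G)$ has a non-trivial central component in each factor. By triality we may assume that it is $(-1,-1)$. Let $F$ be generated by
\[
(e_{\{1,2,3,4\}},1),\quad(e_{\{1,2,5,6\}},1),\quad(e_{\{1,3,5,7\}},\mathbf{i}),\quad(e_{\{1,2\}},\mathbf{j}),
\]
where $\mathbf{i}$ and $\mathbf{j}$ are the usual quaternions. The last two generators have commutator $(-1,-1)$, and all other pairs commute. The first three sets separate points, and $\mathbf{i}$ and $\mathbf{j}$ have no common fixed vector in $\fr{sp}(1)$.

\subsection*{Row 11}
Here $L_J'$ is the simply-connected group $E_6$. It contains $\SU(3)^3/\langle(\omega,\omega,\omega)\rangle$, which acts on the complement of its Lie algebra by $\CC^3\otimes\CC^3\otimes\CC^3$ and the dual of this module. Let $g=\operatorname{diag}(1,\omega,\omega^2)$, and let $h\in\SU(3)$ be a cyclic permutation matrix. Their commutator is the scalar $\omega^{\pm1}$. Hence the classes of
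\[
(g,g,g),\qquad(h,h,h),\qquad(\omega,1,1)
\]
commute, and they generate a group $F\cong\ZZ_3^3$. The fixed point algebra of the third element in $\fr{e}_6$ is $\fr{sl}(3)^3$. In this algebra the first two elements have no common fixed vector.

\subsection*{Row 6}
Let $\theta$ be the outer involution of $\fr{e}_6$ with fixed point algebra of type $\fr{c}_4$. Its $(-1)$-eigenspace is the irreducible module with highest weight $\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4$. The element $-1\in\Sp(4)$ acts trivially on both eigenspaces. So $\theta$ and the scalar matrices $\mathbf{i},\mathbf{j}\in\Sp(4)$ generate a group $\Gamma\cong\ZZ_2^3$ of automorphisms of $\fr{e}_6$.

Its fixed point algebra is $\fr{so}(4)\subseteq\fr{sp}(4)$. A Cartan subalgebra of $\fr{so}(4)$ is conjugate in $\Sp(4)$ to the plane $\varepsilon_1=\varepsilon_2$, $\varepsilon_3=\varepsilon_4$. On this plane the highest weight above is twice the root $\varepsilon_1+\varepsilon_3$ of $\fr{c}_4$. Thus $\Sigma$ is non-reduced of rank $2$, and so is of type $BC_2$. This completes the proof of Theorem~\ref{thm-main}.

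\section{The dependence on $\Gamma$}\label{sec-groups}

To prove Theorem~\ref{thm-groups} we show that rows 5 to 11 cannot be realized by small groups.

\begin{proposition}\label{prop-rank-three}
Let $G$ be simple and simply-connected and let $\Gamma\subseteq\Aut(G)$ be Abelian. In rows 5 to 10 of Theorem~\ref{thm-list}, the group $\Gamma$ has a quotient $\ZZ_2^3$. In row 11 it has a quotient $\ZZ_2^3$ or $\ZZ_3^3$.
\end{proposition}
\begin{proof}
In rows 5 to 10 the algebra $[\liel,\liel]$ has a $\Gamma$-invariant ideal $\lieh\cong\fr{so}(n)$ with $\lieh^{\Gamma}=0$. In row 6 we have $n=6$. There some element of $\Gamma$ acts on $\lieh$ as an outer automorphism, because $\Theta$ exchanges the nodes $3$ and $5$. In the other rows $n$ is $8$ or $12$, and $\Gamma$ acts on $\lieh$ by inner automorphisms. In all cases $\Gamma$ acts through an Abelian subgroup $\overline{\Gamma}$ of $\mathrm{O}(n)/\{\pm1\}$.

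Let $g\in\mathrm{O}(n)$ represent an element of $\overline{\Gamma}$. Then $g^2$ commutes with all such representatives. So the skew-symmetric matrix $g^2-g^{-2}$ is fixed by $\Gamma$, and must vanish. Thus $g^4=1$, and the Abelian linear group $\overline{\Gamma}$ is a finite $2$-group. Suppose that it has no quotient $\ZZ_2^3$. Then it is generated by the classes of two matrices $g$ and $h$, which commute or anticommute.

If they commute, then $g-g^{-1}$ and $h-h^{-1}$ are fixed by $\Gamma$, so $g^2=h^2=1$. Each of the four joint eigenspaces has dimension at most $1$, since $\lieh^{\Gamma}=0$. This gives $n\leq4$, a contradiction.

If they anticommute, then $\CC^n$ is a sum of two-dimensional irreducible modules. Such a module is determined by the signs by which $g^2$ and $h^2$ act, and in particular it is self-dual. As $\Lambda^2\CC^n$ has no invariants, no module occurs twice. On the modules with signs $(+,+)$, $(+,-)$, $(-,+)$, and $(-,-)$, the pair $(\det g,\det h)$ equals $(-1,-1)$, $(-1,1)$, $(1,-1)$, and $(1,1)$, respectively. The last module does not occur at all, because its exterior square is trivial. Hence $n\leq6$, and if $n=6$, then $g,h\in\mathrm{SO}(6)$. Both alternatives contradict the description of $\lieh$ above.

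In row 11 consider the group $F\subseteq L'$ of Section~\ref{sec-exceptional}. It is Abelian because $Z(G)$ is trivial, and $L'$ is simply-connected of type $\fr{e}_6$. For $h\in F$, the group $Z_{L'}(h)$ is connected by Proposition~\ref{prop-centralizers}, and it contains $F$. So the center of its Lie algebra is fixed by $F$, and hence is zero. By Proposition~\ref{prop-centralizers}(3), $h$ acts on $[\liel,\liel]$ with order at most $3$.

The image of $F$ in $\Aut([\liel,\liel])$, which is also the image of $\Gamma$, is therefore an elementary Abelian $2$-group or $3$-group. It cannot be generated by two elements, because any two elements of $F$ lie in a maximal torus of $L'$ and so have a common nonzero fixed vector. Its rank is thus at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-groups}]
Assume (2), so that $|\Gamma/p\Gamma|\leq p^2$ for $p=2,3$. Let $\Gamma'\subseteq\Gamma$ be a subgroup of finite index and put $Q=\Gamma/\Gamma'$. If $Q[p]$ denotes the $p$-torsion subgroup of $Q$, there is an exact sequence
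\[
Q[p]\rightarrow\Gamma'/p\Gamma'\rightarrow\Gamma/p\Gamma\rightarrow Q/pQ\rightarrow0.
\]
Since $|Q[p]|=|Q/pQ|$, it follows that $|\Gamma'/p\Gamma'|\leq|\Gamma/p\Gamma|$. Hence $\Gamma'$ satisfies (2) as well. This applies to the stabilizer of each simple ideal of $\lieg$. By Proposition~\ref{prop-rank-three} no ideal is defective, and (1) follows from Theorem~\ref{thm-main}.

Conversely, if $\Gamma$ has a quotient $\ZZ_2^3$ or $\ZZ_3^3$, let it act through this quotient on $E_6$ or $E_8$, as in the examples for rows 5 and 11. Then (1) fails.

Finally, let $\Gamma$ be finite and not Abelian. Choose an irreducible unitary representation $\rho$ of degree $d\geq2$, and let $\Gamma$ act on $\SU(d+1)$ by conjugation with $\rho\oplus1$. By Schur's lemma, $K$ is the circle of matrices $\operatorname{diag}(z,\ldots,z,z^{-d})$. The eigenvalues $1,\ldots,1,-d$ of a generator of $\lies$ are not symmetric about $0$, so $N$ is trivial. Thus $P^N=\CC[x]$ and $I=(x^2)$. By Proposition~\ref{prop-criterion}, or by \cite{Carlson}, the pair is not isotropy formal.
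\end{proof}

For finite $\Gamma$, the theorem remains true if only effective actions are admitted in (1). Indeed, we may multiply $G$ by the torus $(S^1)^{\Gamma}$, on which $\Gamma$ acts by permuting the factors. By Proposition~\ref{prop-reduction} this preserves property (CI) and does not change the defect.

\end{document}
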